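\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Borel-Bott-Weil and Kempf theorems for $GL(m|n)$]
{The Borel-Bott-Weil and Kempf theorems for $GL(m|n)$ by matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G=GL(m|n)$ be a general linear supergroup over a field $K$ and let $B$ be
a Borel supersubgroup of $G$. In characteristic zero Penkov \cite{pen} computed
$H^{\bullet}(G/B,K_{\lambda})$ for typical weights $\lambda$. Zubkov \cite{zub}
extended this super Borel-Bott-Weil theorem to positive characteristic
(Theorem 12.9 there; our numbers refer to the arXiv version). He also proved a
Kempf type theorem that needs no typicality (Theorem 14.8): the higher
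cohomology vanishes if $(\lambda,\beta^{\vee})\geq k_{\beta}$ for every simple
root $\beta$ of the even subgroup $G_{ev}$, where $k_{\beta}$ is the number of
odd positive roots $\gamma$ with $(\gamma,\beta^{\vee})=1$.

This note gives short proofs of both theorems, over an arbitrary field and with
$k_{\beta}-1$ in place of $k_{\beta}$. We assume only the formal properties of
induction and the textbook theorems for the ordinary group $GL(m)\times GL(n)$.

The earlier proofs in arbitrary characteristic depend on quotient superschemes.
For the first theorem, \cite{zub} uses the results of \cite{mz} on sheaf
quotients, a super Mackey imprimitivity theorem, Grothendieck vanishing on $G/B$
and the representation theory of $GL(1|1)$, and then repeats Demazure's argument
\cite{dem} inside $G$. For the second, it applies Brundan's filtration theorem
(\cite{br}, Theorem 2.7) to a Frobenius thickening of $B$ and reaches
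characteristic zero through $\mathbb{Z}$-forms. Brundan's theorem can now be
applied to $G/B$ itself, since Masuoka and Takahashi \cite{mt} have proved that
such quotients are locally split, but this moves the work into their theorem.

We use none of these results. Their place is taken by the factorization
$$g=(E+\xi)g_0,$$
where $g_0$ is the block diagonal part of the matrix $g$ and $\xi$ has only odd
entries. The matrices for which $\xi$ is lower triangular form the closed
supersubscheme $X=BG_{ev}$, and a $B$-equivariant function on $X$ is the same
thing as a $B_{ev}$-equivariant function on $G_{ev}$. This remark and a
computation with $2\times 2$ matrices give the Borel-Bott-Weil theorem.
Filtering $K[G]$ by monomials in the upper entries of $\xi$ gives the vanishing
theorem and the Euler characteristic.

Several of the ideas are borrowed. Changing $B$ by odd reflections is Penkov's
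method. The reduction to $G_{ev}$ for a standard Borel supersubgroup is known
(see \cite{zub2, shi} and the proof of Proposition 13.2 in \cite{zub}), and
\cite{cou} treats both steps algebraically over $\mathbb{C}$. The above
factorization is an explicit case of Masuoka's tensor product decomposition
\cite{mas}, and our filtration is a counterpart in $K[G]$ of the filtration of
sheaves in \cite{pen, br}. Our contribution is to carry out these steps directly
on matrices, in all characteristics at once.

The first two sections fix the notation and list everything that we quote. The
third section proves the Borel-Bott-Weil theorem. The fourth section, which is
independent of the third, constructs the filtration, and the last one derives
the vanishing theorem from it.

\section{Borel supersubgroups and root systems}

Let $p\geq 0$ be the characteristic of $K$. If $p=0$, then $p\nmid a$ stands for
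$a\neq 0$. The letter $A$ denotes a variable supercommutative $K$-superalgebra.
For $p=2$ we require, as usual, that odd elements square to zero.

Put $|i|=0$ for $1\leq i\leq m$ and $|i|=1$ for $m<i\leq m+n$. All our matrices
$x$ of size $m+n$ satisfy $x_{ij}\in A_{|i|+|j|}$. We write $x=x_0+x_1$, where
$x_0$ keeps the entries with $|i|=|j|$, and we call $x$ {\it odd} if $x_0=0$.
The group $G(A)$ consists of the matrices $g$ with $g_0$ invertible, and
$G_{ev}=GL(m)\times GL(n)$ is defined by $g_1=0$. The identity matrix is $E$ and
the matrix units are $E_{ij}$.

The diagonal torus $T$ has character group $X(T)=\bigoplus_i\mathbb{Z}\epsilon_i$,
with the form $(\epsilon_i,\epsilon_j)=(-1)^{|i|}\delta_{ij}$. The root
$\epsilon_i-\epsilon_j$ has parity $|i|+|j|$. Let
$\lambda=\sum_i\lambda_i\epsilon_i$. If $\beta=\epsilon_i-\epsilon_j$ is even,
we put $(\lambda,\beta^{\vee})=\lambda_i-\lambda_j$. If
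$\alpha=\epsilon_i-\epsilon_j$ is odd, then
$(\lambda,\alpha)=\pm(\lambda_i+\lambda_j)$.

A {\it Borel supersubgroup} is given by a total order $\prec$ on the indices:
$$B(A)=\{g\in G(A)\mid g_{ij}=0 \mbox{ whenever } i\prec j\}.$$
These are the supergroups $B_w^-$ of \cite{zub}, with $w1\prec w2\prec\cdots$.
We arrange rows and columns in the order $\prec$, so that $B$ is lower
triangular, and we put $B_{ev}=B\cap G_{ev}$. A weight $\lambda$ defines the
character $\lambda(b)=\prod_i b_{ii}^{\lambda_i}$ of $B$, and hence a
one-dimensional $B$-supermodule $K_{\lambda}^{\epsilon}$ of parity $\epsilon$.

The positive roots are the $\epsilon_i-\epsilon_j$ with $i\prec j$. Let
$\Phi_0^+$ and $\Phi_1^+$ be the sets of even and odd ones, let $\rho_0$ and
$\rho_1$ be their half sums, and set $\rho=\rho_0-\rho_1$. For
$u\in W=S_m\times S_n$ put $u.\lambda=u(\lambda+\rho)-\rho$, and let $l(u)$ be
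the length of $u$ with respect to $\Phi_0^+$. Directly from the definition,
\begin{equation}\label{rho}
(2\rho,\epsilon_k)=\sum_{l\succ k}(-1)^{|l|}-\sum_{l\prec k}(-1)^{|l|}.
\end{equation}
In particular $(\rho,\alpha)\in\mathbb{Z}$ for every root $\alpha$. A weight
$\lambda$ is {\it typical} if $p\nmid(\lambda+\rho,\alpha)$ for all odd roots
$\alpha$.

Suppose that $i\prec j$ are consecutive and have different parities.
Interchanging them produces a Borel supersubgroup $B'$ with the same even part,
the {\it odd reflection} of $B$ in $\alpha=\epsilon_i-\epsilon_j$. Primes always
mark the objects attached to $B'$. Only the root $\alpha$ changes sign, and this
together with \eqref{rho} gives
\begin{equation}\label{refl}
\rho'=\rho+\alpha,\qquad (\rho,\alpha)=0.
\end{equation}

We call $B$ {\it standard} if all indices of one parity precede all indices of
the other. In that case $\Phi_1^+$ and $\rho_1$ are $W$-invariant. Any $B$ can
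be made standard by a sequence of odd reflections.

\section{Induced supermodules}

For an affine supergroup $H$, an $H$-supermodule $M$ is a right
$K[H]$-supercomodule, and morphisms are even. We write $\Box_H$ for the cotensor
product over $K[H]$. If $H$ acts on an affine superscheme $Y$ on the left, then
by Yoneda's lemma $M\Box_H K[Y]$ is the superspace of natural maps
$$f:Y(A)\to M\otimes A\quad\mbox{such that}\quad f(hy)=hf(y),\ h\in H(A).$$
For $H\leq L$ one defines $\ind_H^L M=M\Box_H K[L]$, with the action
$(gf)(y)=f(yg)$. As in \cite{zub}, the symbol $H^k(L/H,M)$ means
$R^k\ind_H^L M$. The following properties are formal (cf. \cite{jan}, I.3, and
\cite{bk}, \S 6).

\begin{enumerate}
\item[(I1)] The functor $\ind_H^L$ is right adjoint to restriction, by means of
$f\mapsto f(1)$. So induction is transitive and preserves injectives.
\item[(I2)] Every $M$ embeds into the injective supermodule
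$\ind_1^H M=M\otimes K[H]$. So the injectives $I$ are the direct summands of the
supermodules $V\otimes K[H]$, with $V$ a trivial supermodule. Since
$(V\otimes K[H])\Box_H N\simeq V\otimes N$, the functor $I\Box_H ?$ is exact.
\item[(I3)] If $H\leq L\leq G$ and multiplication $H\times Y\to L$ is an
isomorphism for a closed supersubscheme $Y$, then restriction to $Y$ gives
$\ind_H^L M\simeq M\otimes K[Y]$. So $\ind_H^L$ is exact. By (I1) it preserves
injective resolutions, whence $H^k(G/H,M)\simeq H^k(G/L,\ind_H^L M)$.
\end{enumerate}

A supermodule over $G_{ev}$ or $B_{ev}$ is just a pair of ordinary modules. Put
$H^k_{ev}(\mu^{\epsilon})=H^k(G_{ev}/B_{ev},K_{\mu}^{\epsilon})$, omitting
$\epsilon$ when it is irrelevant. We quote three classical results from
\cite{jan}.

\begin{enumerate}
\item[(C1)] (II.5.5.) Let $0\leq(\mu+\rho_0,\beta^{\vee})\leq p$ for all
$\beta\in\Phi_0^+$, with no upper bound if $p=0$, and let $u\in W$. If all these
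numbers are nonzero and $k=l(u)$, then
$H^k_{ev}(u(\mu+\rho_0)-\rho_0)\simeq H^0_{ev}(\mu)$. In all other cases
$H^k_{ev}(u(\mu+\rho_0)-\rho_0)=0$.
\item[(C2)] (II.4.5 and II.5.4(a).) If $(\mu,\beta^{\vee})\geq -1$ for all
simple roots $\beta$ of $\Phi_0^+$, then $H^k_{ev}(\mu)=0$ for $k\geq 1$.
\item[(C3)] (II.4.2 and II.5.10.) The modules $H^k_{ev}(\mu)$ are finite
dimensional, almost all of them vanish, and
$$\sum_k(-1)^k\ch H^k_{ev}(\mu)=
\frac{\sum_{u\in W}(-1)^{l(u)}e^{u(\mu+\rho_0)-\rho_0}}
{\prod_{\beta\in\Phi_0^+}(1-e^{-\beta})}.$$
\end{enumerate}

For $g\in G(A)$ set $\xi(g)=g_1g_0^{-1}$. Then
\begin{equation}\label{fact}
g=(E+\xi(g))g_0,\qquad \xi(gh)=\xi(g)\ \mbox{ for } h\in G_{ev}(A).
\end{equation}
The map $g\mapsto(\xi(g),g_0)$ gives isomorphisms of superschemes
$$G\simeq\{\mbox{odd matrices}\}\times G_{ev},\qquad
B\simeq\{\mbox{odd lower triangular matrices}\}\times B_{ev}.$$
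Let $X\subseteq G$ be the closed supersubscheme on which $\xi$ is lower
triangular. By \eqref{fact} we have $X(A)=B(A)G_{ev}(A)$, so $B$ acts on $X$ on
the left and $G_{ev}$ on the right.

\begin{lm}\label{X}
\begin{enumerate}
\item For every $B$-supermodule $M$, restriction of functions is a natural
isomorphism of $G_{ev}$-supermodules
$M\Box_B K[X]\simeq\ind_{B_{ev}}^{G_{ev}}M$.
\item An injective $B$-supermodule is injective over $B_{ev}$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) A point of $X$ is uniquely of the form $(E+\eta)h$, with $\eta$ odd lower
triangular and $h\in G_{ev}(A)$. So the only possible extension of
$\phi\in\ind_{B_{ev}}^{G_{ev}}M$ is $f((E+\eta)h)=(E+\eta)\phi(h)$. To see that
$f$ is equivariant, take $b\in B(A)$ and factor $b(E+\eta)=(E+\zeta)c$ by
\eqref{fact}, with $c\in B_{ev}(A)$. Then
$$f(b(E+\eta)h)=(E+\zeta)\phi(ch)=(E+\zeta)c\,\phi(h)=bf((E+\eta)h).$$

(2) The above decomposition of $B$ commutes with right translations by $B_{ev}$.
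Thus $K[B]\simeq V\otimes K[B_{ev}]$ over $B_{ev}$ with $V$ trivial, and (I2)
applies.
\end{proof}

\section{The Borel-Bott-Weil theorem}

If $B$ is standard, then $X$ is the supergroup of block matrices
$\left(\begin{smallmatrix} * & 0\\ * & *\end{smallmatrix}\right)$, the blocks
being given by parity. The map $g\mapsto g_0$ is then a homomorphism
$X\to G_{ev}$ that takes $B$ to $B_{ev}$. We denote by $\widetilde M$ the
inflation of a supermodule $M$ along $X\to G_{ev}$ or $B\to B_{ev}$. For a
$G_{ev}$-supermodule $M$ put $\mathcal{K}(M)=\ind_X^G\widetilde M$.

\begin{pr}\label{standard}
If $B$ is standard, then
$H^k(G/B,K_{\lambda}^{\epsilon})\simeq\mathcal{K}(H^k_{ev}(\lambda^{\epsilon}))$
for all $\lambda$ and $k$.
\end{pr}
\begin{proof}
The block factorization
$$\begin{pmatrix} a & b\\ c & d\end{pmatrix}=
\begin{pmatrix} a & 0\\ c & d-ca^{-1}b\end{pmatrix}
\begin{pmatrix} E & a^{-1}b\\ 0 & E\end{pmatrix}$$
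and (I3) show that $\ind_X^G$ is exact. Hence
$H^k(G/B,?)\simeq\ind_X^G H^k(X/B,?)$.

By Lemma \ref{X}, $H^k(X/B,M)|_{G_{ev}}\simeq H^k(G_{ev}/B_{ev},M)$ for every
$B$-supermodule $M$. So if $I^{\bullet}$ is an injective resolution of
$K_{\lambda}^{\epsilon}$ over $B_{ev}$, then $\widetilde I^{\bullet}$ is an
$\ind_B^X$-acyclic resolution of $K_{\lambda}^{\epsilon}$ over $B$. By
\eqref{fact}, every $f\in\ind_B^X\widetilde I^{\bullet}$ satisfies
$f(g)=f(g_0)$. Therefore Lemma \ref{X}(1) identifies
$\ind_B^X\widetilde I^{\bullet}$, as a complex of $X$-supermodules, with the
inflation of $\ind_{B_{ev}}^{G_{ev}}I^{\bullet}$. Thus
$H^k(X/B,K_{\lambda}^{\epsilon})$ is the inflation of
$H^k_{ev}(\lambda^{\epsilon})$.
\end{proof}

The next statement is Penkov's odd reflection step (cf. \cite{pen} and
\cite{zub}, Proposition 12.1). We prove it directly.

\begin{pr}\label{odd}
Let $B'$ be the odd reflection of $B$ in $\alpha=\epsilon_i-\epsilon_j$. If
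$p\nmid(\lambda,\alpha)$, then
$H^k(G/B,K_{\lambda}^{\epsilon})\simeq H^k(G/B',K_{\lambda-\alpha}^{\epsilon+1})$
for all $k$.
\end{pr}
\begin{proof}
Let $P\leq G$ be obtained from $B$ by dropping the equation $g_{ij}=0$. It is
block lower triangular, with one diagonal block of size two and all others of
size one, and it contains $B$ and $B'$. For $s,t\in A_1$ put $x(s)=E+sE_{ij}$
and $y(t)=E+tE_{ji}$. Every $g\in P(A)$ is uniquely of the form $bx(s)$ with
$b\in B(A)$, namely with $s=g_{ii}^{-1}g_{ij}$. Likewise it is uniquely of the
form $b'y(t)$ with $b'\in B'(A)$. By (I3) the $P$-supermodules
$$N=\ind_B^P K_{\lambda}^{\epsilon},\qquad
N'=\ind_{B'}^P K_{\lambda-\alpha}^{\epsilon+1}$$
are two-dimensional, and it suffices to prove that $N\simeq N'$.

A basis of $N$ is given by $f_0(bx(s))=\lambda(b)$ and $f_1(bx(s))=\lambda(b)s$,
of parities $\epsilon$ and $\epsilon+1$. These functions depend only on the
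diagonal blocks. In the block of size two we have, for $c,s,t$ odd,
$$x(s)\begin{pmatrix} a & c\\ 0 & d\end{pmatrix}=
\begin{pmatrix} a & 0\\ 0 & d\end{pmatrix}x(a^{-1}c+a^{-1}ds),\qquad
x(s)y(t)=(1+st)\,y(t)x(s).$$
The first identity says that an element $b'\in B'(A)$ with the displayed block
acts by
$$b'f_0=f_0\otimes\lambda(b'),\qquad
b'f_1=f_1\otimes(\lambda-\alpha)(b')+f_0\otimes\lambda(b')a^{-1}c.$$
So $N/Kf_0\simeq K_{\lambda-\alpha}^{\epsilon+1}$ over $B'$, and (I1) yields a
$P$-morphism $\psi:N\to N'$ with $\ker\psi\subseteq Kf_0$. The second identity
gives $f_0(x(s)y(t))=(1+st)^{\lambda_i+\lambda_j}$, that is,
$$y(t)f_0=f_0\otimes 1+(\lambda_i+\lambda_j)f_1\otimes t.$$
Since $\lambda_i+\lambda_j\neq 0$ in $K$, the line $Kf_0$ is not $P$-stable.
Hence $\psi$ is injective, and so it is an isomorphism.
\end{proof}

Let $\overline C_{\mathbb{Z}}$ be the set of weights $\lambda$ with
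$0\leq(\lambda+\rho,\beta^{\vee})\leq p$ for all $\beta\in\Phi_0^+$, again with
no upper bound if $p=0$. Let $C_{\mathbb{Z}}$ be the subset on which all these
numbers are nonzero.

\begin{theorem}\label{BBW}
Let $B$ be any Borel supersubgroup, and let $B'$ be a standard one obtained from
it by $r$ odd reflections. Let $\lambda\in\overline C_{\mathbb{Z}}$ and
$u\in W$. If $r>0$, assume that $u.\lambda$ is typical. Then, as
$G$-supermodules,
$$H^k(G/B,K_{u.\lambda}^{\epsilon})\simeq
\begin{cases}
\ind_{B'}^G K_{\lambda+\rho-\rho'}^{\epsilon+r} &
\mbox{if }\lambda\in C_{\mathbb{Z}}\mbox{ and }k=l(u),\\
0 & \mbox{otherwise.}
\end{cases}$$
\end{theorem}
\begin{proof}
By \eqref{refl}, passing from $(B,\nu)$ to the odd reflection of $B$ in $\alpha$
and the weight $\nu-\alpha$ does not change $\nu+\rho$, and
$(\nu,\alpha)=(\nu+\rho,\alpha)$. So for typical $\nu$ Proposition \ref{odd}
applies at each of the $r$ steps. With Proposition \ref{standard} we obtain
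\begin{equation}\label{main}
H^k(G/B,K_{\nu}^{\epsilon})\simeq
\mathcal{K}'\bigl(H^k_{ev}((\nu+\rho-\rho')^{\epsilon+r})\bigr)
\end{equation}
for all typical $\nu$, and for all $\nu$ if $r=0$.

Take $\nu=u.\lambda$ and put $\mu=\lambda+\rho-\rho'$, so that
$\mu+\rho_0=\lambda+\rho+\rho_1'$. As $\rho_1'$ is $W$-invariant,
$$\nu+\rho-\rho'=u(\mu+\rho_0)-\rho_0,\qquad
(\mu+\rho_0,\beta^{\vee})=(\lambda+\rho,\beta^{\vee})\ \mbox{ for }
\beta\in\Phi_0^+.$$
By (C1) the right side of \eqref{main} vanishes unless
$\lambda\in C_{\mathbb{Z}}$ and $k=l(u)$. In that case it is
$\mathcal{K}'(H^0_{ev}(\mu^{\epsilon+r}))$, which is
$\ind_{B'}^G K_{\mu}^{\epsilon+r}$ by Proposition \ref{standard}.
\end{proof}

\begin{rem}
This is Theorem 12.9 of \cite{zub}, where $r=t-1$, and the case $r=0$ is
Theorem 12.8. Formula \eqref{main} needs no alcove condition. Combined with (C2)
it also gives the vanishing theorem for typical weights, \cite{zub},
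Proposition 13.3.
\end{rem}

\section{A filtration of $K[G]$}

Let $B$ be arbitrary. For $\alpha=\epsilon_i-\epsilon_j\in\Phi_1^+$ let
$\xi_{\alpha}\in K[G]$ be the odd function $g\mapsto\xi(g)_{ij}$, and put
$$\deg\alpha=m+n+\#\{k\mid i\prec k\preceq j\}.$$
The summand $m+n$ makes any sum of two degrees larger than any single degree.
For $S\subseteq\Phi_1^+$ put
$$\xi_S=\prod_{\alpha\in S}\xi_{\alpha},\qquad
\pi_S=\sum_{\alpha\in S}\alpha,\qquad \deg S=\sum_{\alpha\in S}\deg\alpha,$$
the product being taken in some fixed order. Let $F^d$ be the ideal of $K[G]$
generated by the $\xi_S$ with $\deg S\geq d$. Then $F^0=K[G]$,
$F^dF^e\subseteq F^{d+e}$, and $F^d=0$ for large $d$. The factorization
\eqref{fact} identifies $K[G]$ with the tensor product of $K[X]$ and the
exterior algebra on the $\xi_{\alpha}$. Hence $K[G]/F^1=K[X]$ and
\begin{equation}\label{gr}
F^d/F^{d+1}=\bigoplus_{\deg S=d}K[X]\xi_S,
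\end{equation}
where each summand is free of rank one over $K[X]$.

Let $\delta:K[G]\to K[B]\otimes K[G]$ be the comorphism of $(b,g)\mapsto bg$. We
regard weights as characters of $B$, and thus as elements of $K[B]$.

\begin{lm}\label{leading}
We have $\delta(\xi_S)\equiv\pi_S\otimes\xi_S$ modulo
$K[B]\otimes F^{\deg S+1}$.
\end{lm}
\begin{proof}
Since $\delta$ is a superalgebra morphism, we may assume that $S=\{\alpha\}$,
$\alpha=\epsilon_i-\epsilon_j$. Let $b$ and $g$ be the generic points of $B$ and
$G$ over $A=K[B]\otimes K[G]$, so that $\delta(\xi_{\alpha})=\xi(bg)_{ij}$.
Split $\xi(g)=\xi^-+\xi^+$ into its lower and upper triangular parts. The matrix
$c=b(E+\xi^-)$ lies in $B(A)$ and has the same diagonal as $b$. Since
$bg=(c+b\xi^+)g_0$, we have
\begin{align*}
\xi(bg)&=(c_1+b_0\xi^+)(c_0+b_1\xi^+)^{-1}\\
&=c_1c_0^{-1}+(b_0-c_1c_0^{-1}b_1)\,\xi^+c_0^{-1}+\cdots .
\end{align*}
Here the inverse is expanded as a finite geometric series. The omitted terms
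contain $\xi^+$ at least twice, so their entries lie in
$K[B]\otimes F^{\deg\alpha+1}$.

The first term is lower triangular and contributes nothing to the entry $(i,j)$.
The second has the form $y\xi^+z$, with $y$ and $z$ lower triangular,
$y_{ii}=b_{ii}$ and $z_{jj}=b_{jj}^{-1}$. Its entry $(i,j)$ is
$$\sum_{k\preceq i,\ l\succeq j}y_{ik}\,\xi^+_{kl}\,z_{lj}.$$
The summand with $(k,l)=(i,j)$ is $\alpha\otimes\xi_{\alpha}$. In every other
summand $\xi^+_{kl}$ is either zero or some $\xi_{\gamma}$ with
$\deg\gamma>\deg\alpha$.
\end{proof}

\begin{pr}\label{filt}
For every $\lambda$, the cohomology $H^{\bullet}(G/B,K_{\lambda}^{\epsilon})$ is
computed by a complex with a finite $G_{ev}$-stable filtration whose associated
graded complex has $k$-th cohomology
$$\bigoplus_{S\subseteq\Phi_1^+}H^k_{ev}((\lambda-\pi_S)^{\epsilon+\#S}).$$
\end{pr}
\begin{proof}
By Lemma \ref{leading}, the ideals $F^d$ and the summands in \eqref{gr} are left
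$K[B]$-supercomodules, and the coaction on $K[X]\xi_S$ is that of $K[X]$
multiplied by the character $\pi_S$. They are also stable under right
translations by $G_{ev}$, which fix every $\xi_S$ by \eqref{fact}.

Let $I^{\bullet}$ be an injective resolution of $K_{\lambda}^{\epsilon}$ over
$B$. Filter $\ind_B^G I^{\bullet}=I^{\bullet}\Box_B K[G]$ by the subcomplexes
$I^{\bullet}\Box_B F^d$. By (I2) the associated graded complex is
$\bigoplus_S I^{\bullet}\Box_B(K[X]\xi_S)$. For $f\in I^{\bullet}\otimes K[X]$,
the element $f\xi_S$ lies in the summand indexed by $S$ exactly when
$f(bx)\pi_S(b)=bf(x)$ for all points $b$ of $B$ and $x$ of $X$. So, up to the
parity shift by $\#S$, this summand is
$$(I^{\bullet}\otimes K^0_{-\pi_S})\Box_B K[X]\simeq
\ind_{B_{ev}}^{G_{ev}}(I^{\bullet}\otimes K^0_{-\pi_S}),$$
by Lemma \ref{X}(1). Tensoring with a character preserves injectives. Therefore,
by Lemma \ref{X}(2), $I^{\bullet}\otimes K^0_{-\pi_S}$ is an injective
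resolution of $K_{\lambda-\pi_S}^{\epsilon}$ over $B_{ev}$.
\end{proof}

\section{Euler characteristics and Kempf's vanishing theorem}

\begin{pr}[cf. \cite{zub}, Proposition 13.2]\label{euler}
For every $B$ and every $\lambda$,
$$\sum_k(-1)^k\ch H^k(G/B,K_{\lambda}^{\epsilon})=
\frac{\prod_{\alpha\in\Phi_1^+}(1+e^{-\alpha})}
{\prod_{\beta\in\Phi_0^+}(1-e^{-\beta})}
\sum_{u\in W}(-1)^{l(u)}e^{u.\lambda}.$$
\end{pr}
\begin{proof}
By (C3) and the long exact sequences of the filtration in Proposition
\ref{filt}, the left side is well defined and equals
$\sum_S\sum_k(-1)^k\ch H^k_{ev}(\lambda-\pi_S)$. The element
$e^{\rho_1}\sum_Se^{-\pi_S}=\prod_{\alpha\in\Phi_1^+}(e^{\alpha/2}+e^{-\alpha/2})$
is $W$-invariant, because $W$ permutes the pairs $\pm\alpha$ of odd roots. Hence
$$\sum_Se^{u(\lambda-\pi_S+\rho_0)-\rho_0}=
e^{u.\lambda}\prod_{\alpha\in\Phi_1^+}(1+e^{-\alpha})$$
for each $u\in W$, and (C3) gives the formula.
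\end{proof}

Recall that $k_{\beta}=\#\{\gamma\in\Phi_1^+\mid(\gamma,\beta^{\vee})=1\}$.

\begin{theorem}\label{Kempf}
Let $B$ be any Borel supersubgroup. If $(\lambda,\beta^{\vee})\geq k_{\beta}-1$
for every simple root $\beta$ of $\Phi_0^+$, then
$H^k(G/B,K_{\lambda}^{\epsilon})=0$ for all $k\geq 1$. Consequently the right
side of the formula in Proposition \ref{euler} is the character of
$H^0(G/B,K_{\lambda}^{\epsilon})$.
\end{theorem}
\begin{proof}
An odd root $\gamma$ has $(\gamma,\beta^{\vee})\in\{0,\pm 1\}$. Thus
$(\pi_S,\beta^{\vee})\leq k_{\beta}$ and $(\lambda-\pi_S,\beta^{\vee})\geq -1$
for all $S$. By (C2) the associated graded complex in Proposition \ref{filt} is
exact in positive degrees. The filtration is finite, so the complex itself is
exact in positive degrees.
\end{proof}

\begin{rem}
Let $\beta=\epsilon_i-\epsilon_j$ be simple in $\Phi_0^+$, and let $d$ be the
number of indices $k$ with $i\prec k\prec j$. Then $k_{\beta}=n+d$ if $|i|=0$,
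and $k_{\beta}=m+d$ if $|i|=1$. The arXiv version of \cite{zub} defines these
numbers as we do, but evaluates the second one as $m-d$. The theorem would fail
with that value. Take $G=GL(1|2)$, the order $2\prec 1\prec 3$ and $\lambda=0$,
so that $m-d=0$ and $\rho=0$. The Euler characteristic vanishes by Proposition
\ref{euler}, while $H^0$ contains the constants, so some higher cohomology is
nonzero. As $k_{\beta}=2$ here, the example also shows that $k_{\beta}-1$ cannot
be replaced by $k_{\beta}-2$ in Theorem \ref{Kempf}.
\end{rem}

\end{document}
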